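\documentclass{amsart}
\usepackage{amsmath,amssymb,bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}{\mathcal}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bn}{\bm n}
\newcommand{\bmm}{\bm m}
\newcommand{\bv}{\bm v}
\newcommand{\bs}{\bm\sigma}
\newcommand{\hf}{\tfrac{\eta}{2}}

\title[Zeno steady states and boundary transfer matrices]{Zeno steady states of the XYZ chain and boundary transfer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the XYZ spin chain whose end spins are strongly driven towards two pure states.
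For generic couplings and polarizations, the inverse of the steady state is shown to be a matrix product operator of bond dimension nine, equal to the first correction to the inversion relation of Sklyanin's transfer matrix.
This determines the spectrum of the steady state and proves the detailed balance property postulated by Popkov, Zhang, Presilla and Prosen.
We also prove their conjectured dressed dispersion relations for the non-degenerate regular Bethe states of the chiral XXZ and XYZ chains.
\end{abstract}

\maketitle

\section{Introduction}

A spin chain coupled to two reservoirs relaxes to a nonequilibrium steady state.
For the XXZ chain driven along its axis, Prosen \cite{Pr} found this density matrix in matrix product form.
In the limit of strong driving, called the \emph{Zeno limit}, Popkov, Prosen and Zadnik \cite{PPZ} gave a matrix product ansatz for the XYZ chain with arbitrary boundary polarizations; see also \cite{PZP}.
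Its bond dimension grows with the length of the chain.
Such formulae give access to local observables, but not to the eigenvalues of the steady state.

Popkov, Zhang, Presilla and Prosen \cite{PZPP1,PZPP2} discovered that these eigenvalues can be governed by the Bethe ansatz.
They proved this for the XXZ chain with opposite polarizations along the axis.
Without $U(1)$ symmetry they postulated a detailed balance property and conjectured formulae for the eigenvalues, on numerical grounds.
This paper proves the postulate and derives the formulae.
We begin by describing both more precisely.

\subsection{The Zeno limit and its Markov process}

Let $N\ge1$ and let $J=\diag(J_x,J_y,J_z)$ be real and invertible.
On spins $0,\dots,N+1$ consider the Hamiltonian
\[
\bm H=\sum_{j=0}^N h_{j,j+1},\qquad h_{ij}=\bs_i\cdot J\bs_j .
\]
Fix unit vectors $\psi_l,\psi_r\in\C^2$, and let $L_l=|\psi_l\rangle\langle\psi_l^\perp|$ and $L_r=|\psi_r\rangle\langle\psi_r^\perp|$ act on the spins $0$ and $N+1$.
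A \emph{steady state} is a density matrix $\varrho$ satisfying
\begin{equation}\label{lindblad}
i[\bm H,\varrho]=\Gamma(\ca D_{L_l}+\ca D_{L_r})(\varrho),\qquad
\ca D_L(\varrho)=L\varrho L^\dagger-\tfrac12\{L^\dagger L,\varrho\}.
\end{equation}

To each $\psi$ we attach the real unit vector $\bn=\langle\psi|\bs|\psi\rangle$ and the complex vector $\bmm=\langle\psi^\perp|\bs|\psi\rangle$.
As $\Gamma\to\infty$ the end spins freeze.
The spins $1,\dots,N$ are then governed \cite{ZV,PEPS} by the Hamiltonian
\begin{equation}\label{H}
H=H_0+f_l+f_r,\qquad H_0=\sum_{j=1}^{N-1}h_{j,j+1},\quad f_l=J\bn_l\cdot\bs_1,\quad f_r=J\bn_r\cdot\bs_N,
\end{equation}
and by the weak jump operators
\[
g_l=J\bmm_l\cdot\bs_1,\qquad g_r=J\bmm_r\cdot\bs_N .
\]
If $H$ has simple spectrum, the limiting state of these spins is diagonal in an orthonormal eigenbasis $\{\alpha\}$ of $H$.
Its eigenvalues $\nu_\alpha$ solve
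\begin{equation}\label{master}
\begin{gathered}
\sum_{\alpha'}\nu_{\alpha'}W(\alpha',\alpha)=\nu_\alpha\sum_{\alpha'}W(\alpha,\alpha'),\\
W(\alpha,\alpha')=|\langle\alpha'|g_l|\alpha\rangle|^2+|\langle\alpha'|g_r|\alpha\rangle|^2 .
\end{gathered}
\end{equation}
This is the stationarity condition for a Markov process on $2^N$ states.
The postulate of \cite[Sec.\ II]{PZPP2} is that, for all $J$, $\bn_l$ and $\bn_r$, its rates satisfy \emph{Kolmogorov's relation}
\begin{equation}\label{kolmogorov}
W(\alpha,\alpha')W(\alpha',\alpha'')W(\alpha'',\alpha)=W(\alpha,\alpha'')W(\alpha'',\alpha')W(\alpha',\alpha),
\end{equation}
and that $\nu$ obeys detailed balance.

\subsection{Dissipative dressing}

For special polarizations, eigenvectors of $H$ are labelled by Bethe roots $v_1,\dots,v_k$ and the energy is a sum over these roots.
\emph{Dissipative dressing} is the statement that $-\log\nu_\alpha$ is also such a sum, with a different dispersion relation.
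Besides the $U(1)$-symmetric case treated in \cite{PZPP1}, two families are considered in \cite[Sec.\ III]{PZPP2}.
In both of them $H$ has a \emph{chiral} invariant subspace, spanned by spin helices with $k$ kinks.
For the XXZ family the dressed dispersion relation is proved there for $k=1$ and conjectured for $k>1$.
For the XYZ family it is conjectured.
We recall these formulae in \eqref{dressed}.

\subsection{The connection with boundary transfer matrices}

The Hamiltonian \eqref{H} belongs to the commuting family generated by Sklyanin's transfer matrix $T(u)$ \cite{Sk}.
Near $u=0$ the product $T(u)T(u-\eta)$ is a scalar, up to terms of order $u^{2N+2}$.
Our main theorem, Thm.\ \ref{thm:main}, identifies the coefficient at that order with $M^\dagger M$, where
\[
M=J\bmm_l\cdot\bigl(\bs_1\times J(\bs_2\times\cdots\times J(\bs_N\times J\bmm_r)\cdots)\bigr).
\]
Generically the steady state is proportional to $(M^\dagger M)^{-1}$.
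Thus, although the known expressions for the state have growing bond dimension, its inverse has bond dimension nine.
Moreover, each eigenvalue of the state can be read off from the corresponding eigenvalue of $T(u)$, whether or not there is a conventional Bethe ansatz.

\subsection{Outline}

In Section \ref{sec:balance} we prove detailed balance and find the steady state, using only the Pauli algebra.
Section \ref{sec:transfer} reviews the transfer matrix and contains the main theorem.
In Section \ref{sec:dressing} we apply it to the chiral families, where $M$ is singular.
Section \ref{sec:outlook} lists what remains open.
Three auxiliary proofs are placed in appendices.

\subsection{Notational conventions}

The dot product on $\C^3$ is bilinear.
We write $X(\bv)$ for the $3\times3$ matrix of the map $\bv'\mapsto\bv\times\bv'$, and $X_j=X(\bs_j)$.
The vector $\bmm$ is defined up to a phase, which never matters.
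For $\bn=(0,0,1)$ it is $(1,i,0)$.
By rotation we obtain, in general,
\begin{equation}\label{nm}
\bn\times\bmm=-i\bmm,\qquad \bv-(\bv\cdot\bn)\bn+i\,\bv\times\bn=(\bmm\cdot\bv)\,\bar{\bmm}.
\end{equation}
The letter $g$ stands for either of $g_l$ and $g_r$.

\section{Detailed balance}\label{sec:balance}

\subsection{A nested cross product}

In matrix notation the operator from the Introduction is
\begin{equation}\label{M}
M=\bmm_l^t\,JX_1JX_2\cdots JX_NJ\,\bmm_r .
\end{equation}
Its adjoint is obtained by replacing $\bmm_l,\bmm_r$ with $\bar{\bmm}_l,\bar{\bmm}_r$.
Nested cross products are familiar from the local charges of the Heisenberg chain \cite{GM}.
The telescoping argument below is also standard; it is used with other auxiliary spaces in \cite{PPZ,FGVV}.

\begin{lem}\label{lem:intertwine}
We have $(H_0-f_l-f_r)M=MH$ and $gM=-Mg$.
\end{lem}

\begin{proof}
For $\{a,b,c\}=\{x,y,z\}$, the $(a,b)$ entry of $X_1JX_2$ is $J_c\sigma_1^b\sigma_2^a$, and
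\[
[h_{12},\sigma_1^b\sigma_2^a]=2i\epsilon_{abc}(J_a\sigma_1^c-J_b\sigma_2^c).
\]
The diagonal entries of $X_1JX_2$ commute with $h_{12}$.
Hence
\[
J[h_{12},X_1JX_2]J=2i\det J\,(X_2J-JX_1).
\]
Let $M_j$ be obtained from \eqref{M} by deleting the three factors $JX_jJ$.
Then $[h_{j,j+1},M]=2i\det J\,(M_j-M_{j+1})$, so that
\[
[H_0,M]=2i\det J\,(M_1-M_N).
\]
Next, for any $\bv\in\C^3$,
\[
J\{J\bv\cdot\bs_j,X_j\}J=2JX(J\bv)J=2\det J\,X(\bv).
\]
By \eqref{nm} we have $\bmm^tX(\bn)=i\bmm^t$ and $X(\bn)\bmm=-i\bmm$.
Thus $\{f_l,M\}=2i\det J\,M_1$ and $\{f_r,M\}=-2i\det J\,M_N$, which gives the first claim.
The second follows in the same way from $\bmm^tX(\bmm)=0$ and $X(\bmm)\bmm=0$.
\end{proof}

Let $\Theta$ be the antiunitary operator with $\Theta\bs_j\Theta^{-1}=-\bs_j$ for all $j$ and $\Theta^2=(-1)^N$.
It sends $H$ to $H_0-f_l-f_r$, $g$ to $-g^\dagger$, and $M$ to $(-1)^NM^\dagger$.
By Lemma \ref{lem:intertwine}, the antilinear operator $A=\Theta^{-1}M$ satisfies
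\begin{equation}\label{A}
AH=HA,\qquad Ag=g^\dagger A,\qquad A^2=M^\dagger M .
\end{equation}
In particular $M^\dagger M$ commutes with $H$.
The operator $A$ plays the role of a hidden time-reversal symmetry, in the spirit of \cite{RLC}.

\subsection{The steady state}

We call a unit vector $\alpha$ \emph{simple} if it spans a joint eigenspace of $H$ and $M^\dagger M$, and we then write $\mu_\alpha=\|M\alpha\|^2$.
Every non-degenerate eigenvector of $H$ is simple.
The next lemma is proved in Appendix \ref{app:generic}.

\begin{lem}\label{lem:generic}
For each $N$, there is an open dense set of $(J,\bn_l,\bn_r)$, of full measure, on which $H$ has simple spectrum and $M$ is invertible.
\end{lem}

\begin{thm}\label{thm:balance}
For all $J,\bn_l,\bn_r$, all simple $\alpha,\alpha'$, and each reservoir separately,
\begin{equation}\label{balance}
\mu_{\alpha'}\,|\langle\alpha'|g|\alpha\rangle|^2=\mu_\alpha\,|\langle\alpha|g|\alpha'\rangle|^2 .
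\end{equation}
Whenever $H$ has simple spectrum, Kolmogorov's relation \eqref{kolmogorov} holds, as does its analogue for cycles of any length.
\end{thm}

\begin{proof}
By \eqref{A}, the operator $A$ preserves every joint eigenspace of $H$ and $M^\dagger M$.
So $A\alpha=\kappa_\alpha\alpha$ with $|\kappa_\alpha|^2=\mu_\alpha$, and similarly for $\alpha'$.
Taking the component of $Ag\alpha=g^\dagger A\alpha$ along $\alpha'$ gives
\[
\kappa_{\alpha'}\overline{\langle\alpha'|g|\alpha\rangle}=\kappa_\alpha\overline{\langle\alpha|g|\alpha'\rangle},
\]
and \eqref{balance} follows.
If $M$ is invertible, we sum \eqref{balance} over the two reservoirs and multiply around a cycle.
For singular $M$ the cycle relation follows by continuity from Lemma \ref{lem:generic}, since eigenprojections are continuous where the spectrum is simple.
\end{proof}

\begin{thm}\label{thm:state}
Suppose that $H$ has simple spectrum and $M$ is invertible.
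For each $\Gamma$ let $\varrho_\Gamma$ be a steady state.
Then
\[
\lim_{\Gamma\to\infty}\varrho_\Gamma=|\psi_l\rangle\langle\psi_l|\otimes\frac{(M^\dagger M)^{-1}}{\Tr\,(M^\dagger M)^{-1}}\otimes|\psi_r\rangle\langle\psi_r| .
\]
\end{thm}

\begin{proof}
Every limit point of $\varrho_\Gamma$ is given by a solution of \eqref{master}; see Appendix \ref{app:zeno}.
By \eqref{balance}, $\nu_\alpha=\mu_\alpha^{-1}$ is a solution.
It remains to show that the Markov process is irreducible.

Since all $\mu_\alpha$ are positive, $W(\alpha,\alpha')=0$ if and only if $W(\alpha',\alpha)=0$.
Hence the orthogonal projection $\Pi$ onto the span of a communicating class commutes with $H$, $g_l$ and $g_l^\dagger$.
The last two operators generate all operators on spin $1$, so $\Pi$ acts trivially there.
Suppose that $\Pi$ acts trivially on the spins $1,\dots,j$, where $j<N$.
Then it commutes with the partial trace of $\sigma_j^aH$ over those spins.
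Up to an additive constant, this trace is a nonzero multiple of $\sigma^a_{j+1}$.
By induction, $\Pi=1$.
\end{proof}

\section{Boundary transfer matrices}\label{sec:transfer}

\subsection{The commuting family}

Let $\tau\in i\R_{>0}$.
We denote the Jacobi functions $\vartheta_1,\vartheta_4,\vartheta_3,\vartheta_2$, with argument $\pi u$ and nome $e^{i\pi\tau}$, by $\theta=\theta_0,\theta_x,\theta_y,\theta_z$, in this order.
Fix $\eta\in\R$ with $\theta(2\eta)\ne0$ and put
\[
J_a=\frac{\theta_a(\eta)}{\theta_a(0)}\quad(a=x,y,z),\qquad
\lambda=\frac{\theta'(0)}{\theta(\eta)},\qquad
\zeta(u)=\frac{\theta(\eta+u)\theta(\eta-u)}{\theta(\eta)^2}.
\]
Up to scale, order and signs, this covers all couplings with distinct $|J_a|$.
Everything in this section also applies to the XXZ chain, for which $\theta(u)=\sin\pi u$, $\theta_z(u)=\cos\pi u$ and $\theta_x=\theta_y=1$.
By \emph{periods} we mean $\Z+\tau\Z$ in the XYZ case and $\Z$ in the XXZ case.
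Half-periods include $0$.

Baxter's R-matrix \cite{Ba} is
\[
R(u)=\frac12\sum_{a=0,x,y,z}\frac{\theta_a(u+\hf)}{\theta_a(\hf)}\,\sigma^a\otimes\sigma^a,\qquad \sigma^0=1.
\]
It solves the Yang--Baxter equation and, with $P$ the flip,
\begin{equation}\label{Rprops}
\begin{gathered}
R(0)=P,\qquad PR'(0)=\tfrac{\lambda}{2}h+\mathrm{const},\qquad R(u)R(-u)=\zeta(u),\\
\sigma_1^yR(u)^{t_1}\sigma_1^y=-R(-u-\eta).
\end{gathered}
\end{equation}
Let $e$ be the singlet in $\C^2\otimes\C^2$.
By Jacobi's quartic identities, $R(2u-\eta)$ acts on the vector $(\sigma^a\otimes1)e$ by the scalar
\begin{equation}\label{ra}
r_a(u)=\frac{\theta(2u)\,\theta_a(u-\eta)}{\theta(\eta)\,\theta_a(u)},\qquad a=0,x,y,z.
\end{equation}
We use the solution of the reflection equation due to Inami and Konno \cite{IK}, written as
\[
K(u;\bn)=\frac{\theta(2u)}{2\theta(u)}\Bigl(1+\sum_{a=x,y,z}n^a\,\frac{\theta(u)\theta_a(\eta)}{\theta(\eta)\theta_a(u)}\,\sigma^a\Bigr).
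\]
It is entire in $u$ and satisfies $K(-u;\bn)=K(u;-\bn)$.
Moreover,
\begin{equation}\label{Kprops}
K(u;\bn)=1+\lambda u\,J\bn\cdot\bs+O(u^2),\qquad K(\eta;\bn)=\frac{\theta(2\eta)}{2\theta(\eta)}(1+\bn\cdot\bs).
\end{equation}
The product $D(u;\bn)=K(u;\bn)K(-u;\bn)$ is a scalar.

From now on the label $0$ denotes an auxiliary space.
The \emph{boundary transfer matrix} is
\[
T(u)=\Tr_0K_0(u+\eta;\bn_l)\,R_{01}(u)\cdots R_{0N}(u)\,K_0(u;\bn_r)\,R_{0N}(u)\cdots R_{01}(u).
\]
We need the following standard properties \cite{Sk,IK,CYSW}.
\begin{itemize}
\item The $T(u)$ commute with each other and are Hermitian for real $u$.
\item $T(0)=\theta(2\eta)/\theta(\eta)$ and $T'(0)=\lambda T(0)H+\mathrm{const}$.
\item $T(-u-\eta)=T(u)$.
\item $T(u)$ is entire. A shift of $u$ by a period multiplies it by a scalar function which does not depend on $\bn_l$ and $\bn_r$.
\end{itemize}

\subsection{The main theorem}

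Define the scalar function
\[
\Delta(u)=\frac{\theta(2\eta+2u)\theta(2\eta-2u)}{\theta(\eta+2u)\theta(\eta-2u)}\,\zeta(u)^{2N}D(u;\bn_l)D(u;\bn_r).
\]
Note that $\Delta(0)=T(0)^2\neq0$.
The next theorem rests on the fusion procedure of Mezincescu and Nepomechie \cite{MN}; the new statement is the value of the coefficient in \eqref{main}.

\begin{thm}\label{thm:main}
For all unit vectors $\bn_l$ and $\bn_r$, as $u\to0$,
\begin{equation}\label{main}
T(u)T(u-\eta)=\Delta(u)\Bigl(1-(\lambda u)^{2N+2}M^\dagger M+O(u^{2N+3})\Bigr).
\end{equation}
At every other half-period $\omega$ we have $T(u)T(u-\eta)=\Delta(u)+O((u-\omega)^2)$.
\end{thm}

\begin{proof}
We write a product of two transfer matrices as a single trace, as in Sklyanin's proof of commutativity; see \cite{Sk} and the form given in \cite[Sec.\ 2.2]{V}.
By \eqref{Rprops}, the matrix $((R(s)^{t_1})^{-1})^{t_1}$ which occurs there equals $R(-s-2\eta)/\zeta(s+\eta)$.
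After applying the Yang--Baxter equation at each site, we obtain
\begin{equation}\label{fusion}
\zeta(2u)\,T(u)T(u-\eta)=\Tr_{0\bar0}\ca K^+\,\ca R_1\cdots\ca R_N\,\ca K^-\,\ca R_N\cdots\ca R_1 .
\end{equation}
Here $\ca R_j=R_{0j}(u)R_{\bar0j}(u-\eta)$, $\ca K^-=\ca K(u;\bn_r)$ and $\ca K^+=P\ca K(-u;-\bn_l)P$, where
\[
\ca K(u;\bn)=K_0(u;\bn)R_{0\bar0}(2u-\eta)K_{\bar0}(u-\eta;\bn).
\]

Identify a $2\times2$ matrix $B$ with the vector $B_0e$ of the double auxiliary space.
Since $\bs_{\bar0}e=-\bs_0e$, the factors act by
\[
\ca R_j(B)=-R_{0j}(u)B_0R_{0j}(-u),\qquad \ca K(B)=K(u)\,r\bigl(BK(\eta-u)\bigr),
\]
where the linear map $r$ multiplies $\sigma^a$ by $r_a(u)$.
From \eqref{ra} we get
\[
r\bigl(K(\eta-u)\bigr)=\frac{\theta(2u-2\eta)}{\theta(\eta)}K(-u).
\]
Hence every factor preserves the line spanned by $B=1$.
On this line $\ca R_j$ acts by $-\zeta(u)$ and $\ca K$ acts by $D(u)\theta(2u-2\eta)/\theta(\eta)$.
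Its contribution to \eqref{fusion} is therefore $\zeta(2u)\Delta(u)$.

The remaining contribution is the trace over the quotient by this line.
We identify the quotient with $\C^3$ by means of $B=\bv\cdot\bs$; the flip $P$ acts trivially on it.
At a half-period $\omega$, let $a$ be the index with $\theta_a(\omega)=0$.
Then $K(\omega)$ is a multiple of $\sigma^a$, and $r_b(\omega)=0$ for $b\ne a$.
So $\ca K(\omega)$ vanishes on the quotient.
As this applies to both $\ca K^+$ and $\ca K^-$, the last claim of the theorem follows.

Now let $u\to0$.
By \eqref{Rprops},
\[
\ca R_j(B)=-B_j-\tfrac{\lambda u}{2}[h_{0j},B_j]+O(u^2).
\]
The first term is a scalar in the auxiliary space, so on the quotient
\[
\ca R_j=i\lambda u\,JX_j+O(u^2).
\]
For $\ca K$ we use \eqref{Kprops} and the identity $(\bv\cdot\bs)(1+\bn\cdot\bs)=\bv\cdot\bn+(\bv+i\,\bv\times\bn)\cdot\bs$.
We also have $r_0=-2+O(u)$, and $r_a=2\lambda uJ_a+O(u^2)$ for $a\neq0$.
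Together with \eqref{nm} this gives, on the quotient and to first order in $u$,
\[
\ca K(u;\bn)\bv=\lambda u\,T(0)\,J\bigl(\bv-(\bv\cdot\bn)\bn+i\,\bv\times\bn\bigr)=\lambda u\,T(0)\,J\bar{\bmm}\,\bmm^t\bv .
\]
Replacing $\bn$ by $-\bn$ exchanges $\bmm$ and $\bar{\bmm}$.
Hence the trace over the quotient has leading term
\[
-T(0)^2(\lambda u)^2(i\lambda u)^{2N}\,
\bigl(\bar{\bmm}_l^tJX_1\cdots JX_NJ\bar{\bmm}_r\bigr)\bigl(\bmm_r^tJX_N\cdots JX_1J\bmm_l\bigr).
\]
The first bracket is $M^\dagger$.
The second is $(-1)^NM$, because each $X_j$ is antisymmetric.
Since $\zeta(0)=1$, we arrive at \eqref{main}.
\end{proof}

In particular $T(u)$ commutes with $M^\dagger M$, so that simple vectors are eigenvectors of $T(u)$.
For an eigenvector $\alpha$, let $\Lambda_\alpha(v)$ be the eigenvalue of $T(v-\hf)$.
It is an even function of $v$.
Combining Thms.\ \ref{thm:state} and \ref{thm:main} we obtain the spectrum of the steady state.

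\begin{cor}\label{cor:spectrum}
Suppose that $H$ has simple spectrum and $M$ is invertible.
Then, up to a common factor, the eigenvalues of the limiting state of the spins $1,\dots,N$ are given by
\[
\nu_\alpha^{-1}=\lim_{v\to0}\frac{1}{(\lambda v)^{2N+2}}\Bigl(1-\frac{\Lambda_\alpha(v+\hf)\Lambda_\alpha(v-\hf)}{\Delta(v)}\Bigr).
\]
\end{cor}

\section{Dissipative dressing revisited}\label{sec:dressing}

\subsection{Chiral polarizations and Bethe states}

Fix an integer $k$ with $0\le 2k\le N+1$ and put $d=N+1-2k$.
The chiral subspaces with more kinks are the mirror images of those considered here.

In the XYZ case, parametrize unit vectors by
\[
\bn(\beta,\xi)=(-p_x,-ip_y,p_z),\qquad p_a=\frac{\theta_a(\beta)\theta_a(\xi)}{\theta(\beta)\theta(\xi)},
\]
with $\beta\in\frac12+i\R$ and $\xi\in\frac\tau2+\R$.
This is the parametrization of \cite{PZPP2}, whose variables $x$ and $y$ are given by $\xi=x+\frac\tau2$ and $\beta=iy+\frac{1+\tau}2$.
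The function $D(u;\bn(\beta,\xi))$ is an even theta function of order six, equal to $1$ at $u=0$.
It is symmetric in $\eta,\beta,\xi$, and it vanishes at $u=\eta$ because $\bn\cdot\bn=1$.
Hence
\begin{equation}\label{Dfactor}
D(u;\bn(\beta,\xi))=\prod_{c=\eta,\beta,\xi}\frac{\theta(c+u)\theta(c-u)}{\theta(c)^2}.
\end{equation}
The chiral polarizations are $\bn_l=\bn(\beta,\xi_0)$ and $\bn_r=\bn(\beta,\xi_d)$, where $\xi_j=\xi_0+j\eta$.

In the XXZ case they are $\bn_l=(1,0,0)$ and $\bn_r=(\cos\pi d\eta,\sin\pi d\eta,0)$.
A direct calculation gives
\begin{equation}\label{DXXZ}
D(u;\bn)=\zeta(u)\bigl(\cos^2\pi u+(n^z)^2\sin^2\pi u\bigr).
\end{equation}
In this case we put $\beta=\frac12$ and omit all factors and conditions below which involve the $\xi_j$.

Define
\[
a(v)=a_0\,\frac{\theta(2v+\eta)}{\theta(2v)}\,\theta(v+\hf)^{2N+2}\prod_{c=\beta,-\beta,\xi_0,-\xi_d}\theta(v-\hf+c),
\]
where $a_0$ is fixed by $a(\hf)=T(0)$.
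By \eqref{Dfactor} and \eqref{DXXZ} we have $a(\hf+v)a(\hf-v)=\Delta(v)$.
A \emph{Bethe state} is an eigenvector $\alpha$ of $T$ such that
\begin{equation}\label{TQ}
\begin{gathered}
\Lambda_\alpha(v)Q_\alpha(v)=a(v)Q_\alpha(v-\eta)+a(-v)Q_\alpha(v+\eta),\\
Q_\alpha(v)=\prod_{i=1}^k\theta(v-v_i)\theta(v+v_i),
\end{gathered}
\end{equation}
for some $v_1,\dots,v_k\in\C$; see \cite{YZ,ZKP}.
Setting $v=v_i$ gives the Bethe equations of \cite[Sec.\ III]{PZPP2}.
We call the Bethe state \emph{regular} if the points
\begin{equation}\label{points}
\pm\beta,\qquad \pm\xi_j\ \ (0\le j\le d),\qquad \pm v_i\pm\hf\ \ (1\le i\le k)
\end{equation}
are distinct modulo periods, except that we allow $\beta\equiv-\beta$.
In particular, none of these points other than $\pm\beta$ is then a half-period.

\subsection{The dressed dispersion relation}

The weights conjectured in \cite{PZPP2} are, up to a common factor,
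\begin{equation}\label{dressed}
\nu_\alpha=\exp\Bigl(-\sum_{i=1}^k\tilde\epsilon(v_i)\Bigr),\qquad
\tilde\epsilon(v)=2\log\left|\frac{\theta(\beta+\hf-v)\,\theta(\beta+\hf+v)}{\theta(\hf-v)\,\theta(\hf+v)}\right|.
\end{equation}
The XYZ formula is written there with $\beta-\tau$ in place of $\beta$, which only adds a constant to $\tilde\epsilon$.
The XXZ formula is written in the variable $i\pi v$.

Cor.\ \ref{cor:spectrum} does not apply directly, because the Bethe states lie in the kernel of $M$.
We therefore move $\bn_r$ along the curve
\[
\bn_r(t)=\bn(\beta+it,\xi_d),\qquad\text{respectively}\qquad
\bn_r(t)=\sqrt{1-t^2}\,\bn_r+(0,0,t).
\]
A simple vector $\alpha$ extends to a real-analytic family of simple vectors $\alpha(t)$.
Indeed, it is a non-degenerate eigenvector of some real linear combination of the commuting operators $H$ and $M^\dagger M$.

\begin{lem}\label{lem:second}
There is a constant $c\ne0$, depending only on $N$, $k$, the couplings and the polarizations, such that for every simple regular Bethe state $\alpha$,
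\[
\mu_{\alpha(t)}=c\,\frac{Q_\alpha(\beta+\hf)\,Q_\alpha(\beta-\hf)}{Q_\alpha(\hf)^2}\,t^2+O(t^3).
\]
\end{lem}

The proof is a residue calculation based on Thm.\ \ref{thm:main}, and is given in Appendix \ref{app:second}.

\begin{thm}\label{thm:dressing}
Let $\alpha$ and $\alpha'$ be simple regular Bethe states of the chiral XXZ or XYZ chain, and define $\nu$ by \eqref{dressed}.
Then, for each reservoir separately,
\[
\nu_\alpha\,|\langle\alpha'|g|\alpha\rangle|^2=\nu_{\alpha'}\,|\langle\alpha|g|\alpha'\rangle|^2 .
\]
Consequently, if a set of such states spans a subspace invariant under $g_l$ and $g_r$, then \eqref{dressed}, extended by zero, solves \eqref{master}.
\end{thm}

\begin{proof}
We first show that $Q=Q_\alpha$ satisfies $|Q(\beta-\hf)|=|Q(\beta+\hf)|$.
In the XXZ case this is clear, as $Q$ is even and $1$-periodic.

In the XYZ case, $\bar\beta=1-\beta$ and $\bar\xi_j=\xi_j-\tau$, so $a(v)$ is real for real $v$.
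The same holds for $\Lambda_\alpha(v)$.
Hence $\bar Q(v)=\overline{Q(\bar v)}$ is another solution of the difference equation in \eqref{TQ}.
As $a(-v-\hf)=O(v^{2N+3})$, the function
\[
Q(v+\hf)\bar Q(v-\hf)-Q(v-\hf)\bar Q(v+\hf)
\]
vanishes to order at least $2N+3$ at $v=0$.
It is a theta function of order $4k\le2N+2$, so it is zero.
Thus the elliptic function $\bar Q/Q$ has period $\eta$.
By regularity no two zeros of $Q$ differ by $\eta$, so $\bar Q/Q$ has no poles and is a constant of modulus one.
The claim follows from $Q(\beta-\hf)=Q(\bar\beta+\hf)$.

Lemma \ref{lem:second} now reads $\mu_{\alpha(t)}=|c|\,\nu_\alpha^{-1}t^2+O(t^3)$.
Apply \eqref{balance} to $\alpha(t)$ and $\alpha'(t)$, divide by $t^2$, and let $t\to0$.
This gives the first statement.
The second follows because all rates out of the invariant subspace vanish.
\end{proof}

\begin{remark}
In \cite{PZPP2} the conjectures are formulated on the premises that the spectrum is non-degenerate, that Bethe states span the chiral subspace which supports the steady state, and that \eqref{master} has a unique normalized solution.
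On these premises, and for regular roots, Thm.\ \ref{thm:dressing} is the conjectured statement.
We do not prove the premises here.
Thms.\ \ref{thm:balance}, \ref{thm:state} and \ref{thm:main} make no assumption about the Bethe ansatz.
\end{remark}

\begin{remark}
For opposite polarizations along the XXZ axis, the eigenvalues of $T$ have the form \eqref{TQ} with $a(v)$ proportional to
\[
\frac{\theta(2v+\eta)}{\theta(2v)}\,\theta(v+\hf)^{2N+1}\,\theta(v-\tfrac{3\eta}2).
\]
Then \eqref{main} shows that the eigenvalues of $M^\dagger M$ are proportional to $Q(\frac{3\eta}2)/Q(\hf)$.
These are the inverse weights found in \cite{PZPP1} by calculating form factors.
\end{remark}

\section{Outlook}\label{sec:outlook}

The relations \eqref{A} and \eqref{main} hold for all polarizations, but in Thm.\ \ref{thm:state} we assumed that $H$ has simple spectrum.
We expect that invertibility of $M$ suffices.
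For the chiral families, it remains to prove that the kernel of $M$ is generically spanned by simple regular Bethe states.

The following questions also seem natural.
\begin{enumerate}
\item The entropy of the steady state depends strongly on the anisotropy in the numerical results of \cite{PZPP1}.
It is now determined by the singular values of $M$, which has bond dimension three.
Can its behaviour for large $N$ be derived from this?
\item The first correction to the inversion relation is defined for any regular R-matrix with commuting boundary transfer matrices.
Does it give the inverse of a Zeno steady state for chains of higher spin?
\end{enumerate}

\appendix

\section{The stationary equation in the Zeno limit}\label{app:zeno}

For completeness we derive \eqref{master}, following \cite{ZV,PEPS}.
In this appendix $\Tr'$ is the trace over the spins $0$ and $N+1$, and $\pi_l,\pi_r$ are the projections onto $\psi_l,\psi_r$.
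The map $\ca D=\ca D_{L_l}+\ca D_{L_r}$ is diagonalizable, and the spectral projection onto its kernel is $\ca P\varrho=\pi_l\otimes\Tr'\varrho\otimes\pi_r$.
From \eqref{lindblad},
\begin{gather}
\Gamma(1-\ca P)\varrho_\Gamma=i\,\ca D^{-1}(1-\ca P)[\bm H,\varrho_\Gamma],\label{z1}\\
[H,\Tr'\varrho_\Gamma]+\Tr'[\bm H,(1-\ca P)\varrho_\Gamma]=0.\label{z2}
\end{gather}
By \eqref{z1}, any limit point of $\varrho_\Gamma$ has the form $\pi_l\otimes\rho\otimes\pi_r$.
By \eqref{z2} we have $[H,\rho]=0$, so $\rho=\sum\nu_\alpha|\alpha\rangle\langle\alpha|$ when $H$ has simple spectrum.

We have $(1-\ca P)[\bm H,\pi_l\otimes\rho\otimes\pi_r]=Z-Z^\dagger$, where
\[
Z=|\psi_l^\perp\rangle\langle\psi_l|\otimes g_l\rho\otimes\pi_r+\pi_l\otimes g_r\rho\otimes|\psi_r^\perp\rangle\langle\psi_r|,\qquad \ca DZ=-\tfrac12Z .
\]
Take the diagonal entries of \eqref{z2} in the eigenbasis of $H$, which removes its first term.
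Multiply by $\Gamma$ and pass to the limit using \eqref{z1}.
This shows that
\[
\Tr'[\bm H,Z-Z^\dagger]=-2(\ca D_{g_l}+\ca D_{g_r})(\rho)
\]
has zero diagonal, which is \eqref{master}.

\section{Proof of Lemma \ref{lem:generic}}\label{app:generic}

Both $|\det M|^2$ and the discriminant of $H$ are real-analytic on the connected manifold $\R^3\times S^2\times S^2$.
It suffices to show that neither vanishes identically, and for this we may take $J=\diag(1,1,0)$.
With $\bn_l=-\bn_r=(0,0,1)$, the operator $M$ is then a nonzero multiple of $\sigma^z_1\cdots\sigma^z_N$.

For the discriminant, choose the polarizations so that $f_l=p\sigma_1^x$ and $f_r=q\sigma_N^c$, where $0<p,q<1$, and where $c=y$ for even $N$ and $c=x$ for odd $N$.
Write $H=H(p,q)$.
The operator
\[
\tilde H=H_0+p\,\sigma_0^x\sigma_1^x+q\,\sigma_N^c\sigma_{N+1}^c
\]
on $N+2$ spins is the direct sum of the four operators $H(\pm p,\pm q)$.
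After a Jordan--Wigner transformation it is quadratic in $2N+4$ Majorana operators.
Their coupling graph consists of two isolated vertices and two paths on $N+1$ vertices, with edge weights $(p,1,\dots,1)$ and $(q,1,\dots,1)$.
So the eigenvalues of $\tilde H$ are
\begin{equation}\label{sums}
\sum_i\pm E_i(p)+\sum_i\pm E_i(q),
\end{equation}
where $E_i(p)$ are the positive eigenvalues of the weighted adjacency matrix of the first path.
Each choice of signs occurs four times for even $N$ and twice for odd $N$.

Let $U_j$ be the characteristic polynomial of the unweighted path on $j$ vertices.
The numbers $\pm E_i(p)$ form the fibre over $p^2$ of the even rational map $zU_N(z)/U_{N-1}(z)$.
The monodromy of a rational map is transitive on a fibre, and exactly one pair $\pm E_i$ is unbounded as $p\to\infty$.
By analytic continuation, no nontrivial linear combination of the $E_i(p)$ is constant.
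Hence the sums \eqref{sums} are distinct for generic $p$ and $q$.

Finally, global rotations by $\pi$ show that $H(p,q)$ is unitarily equivalent to all four summands for even $N$, and to two of them for odd $N$.
So $H(p,q)$ has simple spectrum.
\qed

\section{Proof of Lemma \ref{lem:second}}\label{app:second}

We drop the subscript $\alpha$ and write $F^\pm(v)=F(v\pm\hf)$.
The letter $\omega$ runs over the half-periods.
Since $\theta(2\eta)\ne0$, the points $\omega+\hf$ are distinct from the points $\omega'-\hf$ modulo periods.

\subsection{Preliminaries}

Define the odd function
\[
b(v)=\frac{\theta(v+\beta)\theta(v-\beta)\prod_{j=0}^d\theta(v+\xi_j)\theta(v-\xi_j)}{\theta(2v)\,\theta(v)^{2N+2}}\,Q^+(v)Q^-(v).
\]
It is elliptic in the XYZ case, because $2+2(d+1)+4k=2N+6$.
Its zeros are the points \eqref{points}, and they are simple.
At $0$ we have $b\sim b_0v^{-2N-3}$.
At every other half-period different from $\beta$ it has a simple pole.
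Both $b_0/Q(\hf)^2$ and $b'(\beta)/(Q(\beta+\hf)Q(\beta-\hf))$ are nonzero and independent of $\alpha$.
It therefore suffices to show that $\mu_{\alpha(t)}=c'\,t^2\,b'(\beta)/b_0+O(t^3)$, with $c'\neq0$ independent of $\alpha$.

Define also the odd function
\[
w(v)=\frac{\theta(2v)\prod_{j=0}^{d-1}\theta(v+\xi_j+\hf)\theta(v-\xi_j-\hf)}{a_0\,\theta(2v+\eta)\theta(2v-\eta)\,\bigl(\theta(v+\hf)\theta(v-\hf)\bigr)^{2N+2}} .
\]
Its poles lie among the points $\omega\pm\hf$.
Multiplying \eqref{TQ} by $wQ$ gives
\begin{equation}\label{bb}
\Lambda Q^2w=b^-+b^+ .
\end{equation}
Equation \eqref{TQ} and $Q(\hf)\ne0$ also give $\Lambda^+\Lambda^-=\Delta+O(v^{2N+3})$.
So $\mu_\alpha=0$ by Thm.\ \ref{thm:main}.

By \eqref{Dfactor} and \eqref{DXXZ}, along the curve $\bn_r(t)$ the function $\Delta$ is multiplied by $1+s\phi$.
In the XYZ and XXZ cases, respectively,
\[
s=\wp(\beta)-\wp(\beta+it),\quad\phi(v)=\frac1{\wp(v)-\wp(\beta)};\qquad\quad s=t^2,\quad\phi(v)=\tan^2\pi v .
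\]
Here $\wp$ is the Weierstrass function with periods $1$ and $\tau$.
In both cases below, the eigenvalues belonging to $\alpha(t)$ are analytic in $s$.
We expand them as
\[
\Lambda+s\Lambda_1+s^2\Lambda_2+\cdots,\qquad \mu_{\alpha(t)}=s\mu_1+s^2\mu_2+\cdots .
\]
The ratios $F_m=\Lambda_m/\Lambda$ are even and periodic.

If $\omega\not\equiv\beta$, then $\Delta(\omega)\ne0$, so the $F_m$ are holomorphic at $\omega\pm\hf$ by Thm.\ \ref{thm:main}.
For such $\omega$, \eqref{bb} shows that
\begin{equation}\label{resid}
\Res_{\omega+\eta/2}\Lambda_mQ^2w+\Res_{\omega-\eta/2}\Lambda_mQ^2w=\Res_\omega b\,(F_m^++F_m^-).
\end{equation}
The terms of first order in $s$ in Thm.\ \ref{thm:main} give
\begin{equation}\label{first}
F_1^++F_1^--\phi=
\begin{cases}
-\mu_1(\lambda v)^{2N+2}+O(v^{2N+3})&\text{at }0,\\
O((v-\omega)^2)&\text{at }\omega\not\equiv0,\beta .
\end{cases}
\end{equation}
We shall use the odd periodic function
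\[
\Phi=\Lambda_1Q^2w-\tfrac12\bigl((b\phi)^++(b\phi)^-\bigr),
\]
whose poles lie among the points $\omega\pm\hf$.

\subsection{The case where $\beta$ is a half-period}

This includes the XXZ case.
One component of $\bn_l$ vanishes, say the component $a$, and $t\mapsto-t$ reverses the same component of $\bn_r(t)$.
Consider the antiunitary operator which reverses every $\sigma_j^a$ and fixes the other Pauli matrices.
For real $u$ it maps $T(u)$ at $t$ to $T(u)$ at $-t$.
As $\alpha$ is simple, the eigenvalues belonging to $\alpha(t)$ are even in $t$.
Here $s$ is even in $t$ with a double zero, so they are analytic in $s$.

The factor $D(u;\bn_l)$ makes $\Delta(\beta)$ vanish for all $t$.
By Thm.\ \ref{thm:main}, evenness and quasi-periodicity, the eigenvalue of the transfer matrix vanishes at both points $\beta\pm\hf$ for all $t$.
The poles of $w$ at these points are at most simple, so $\Lambda_1Q^2w$ is holomorphic there.
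By \eqref{resid} and \eqref{first}, the residues of $\Phi$ add up to
\begin{equation}\label{halfsum}
-\mu_1\lambda^{2N+2}b_0-\Res_\beta b\phi .
\end{equation}

In the XYZ case this sum is zero, since $\Phi$ is elliptic.
In the XXZ case it is zero because $\Phi\to0$ as $|\mathrm{Im}\,v|\to\infty$.
Indeed, both $b$ and $\Lambda_1Q^2w$ are $O(e^{-2\pi d|\mathrm{Im}\,v|})$, which proves the decay for $d>0$.
For $d=0$, the leading coefficient of $T(u)$ at infinity comes from the off-diagonal parts of the K-matrices and the diagonal parts of the R-matrices.
It is a scalar, proportional to $n_l^xn_r^x+n_l^yn_r^y=\sqrt{1-s}$.
Thus $F_1\to-\frac12$ and $\phi\to-1$, and the decay follows from \eqref{bb}.

Since $\phi$ has a double pole at $\beta$, the residue in \eqref{halfsum} is $b'(\beta)$ times a nonzero constant independent of $\alpha$.
This proves the lemma in the present case.

\subsection{The case where $\beta$ is not a half-period}

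Now $\wp'(\beta)\ne0$, so $s$ is a real local coordinate on the curve.
As $\mu_{\alpha(t)}\ge0$, we have $\mu_1=0$.
By \eqref{first}, the function $b\,(F_1^++F_1^--\phi)$ is holomorphic at every half-period.

The function $\frac12b\,(F_1^+-F_1^-)$ is even and elliptic, so it has no residue at any half-period.
Hence there is an even elliptic function $y$ which has the same principal parts at the half-periods and no other poles.
It is unique up to an additive constant.
At each half-period,
\begin{equation}\label{local}
bF_1^\pm=\tfrac12b\phi\pm y+\text{(holomorphic)} ,
\end{equation}
and $y/b$ is holomorphic.
By \eqref{bb} and \eqref{local}, the odd elliptic function $\Phi-y^-+y^+$ has no poles.
Therefore
\begin{equation}\label{yy}
y^--y^+=\Phi .
\end{equation}

For $0\le j<d$, the functions $w$, $b^+$ and $b^-$ vanish at $\xi_j+\hf$.
So \eqref{yy} gives $y(\xi_j)=y(\xi_{j+1})$, and we may normalize $y$ to vanish at all the points $\pm\xi_j$.
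At a zero $z$ of $Q$, equations \eqref{yy} and \eqref{bb} give
\[
y(z-\hf)=y(z+\hf),\qquad b'(z-\hf)=-b'(z+\hf).
\]
Thus the residues of $y/b$ at $z-\hf$ and $z+\hf$ cancel, and so do those of $y^2/b$.
The residue theorem for $y/b$ now reduces to $2y(\beta)/b'(\beta)=0$.
Hence $y(\pm\beta)=0$.

The terms of second order in $s$ in Thm.\ \ref{thm:main} give
\[
F_2^++F_2^-+F_1^+F_1^-=
\begin{cases}
-\mu_2(\lambda v)^{2N+2}+O(v^{2N+3})&\text{at }0,\\
O((v-\omega)^2)&\text{at }\omega\not\equiv0 .
\end{cases}
\]
Apply the residue theorem to $\Lambda_2Q^2w$.
By \eqref{resid} and then \eqref{local},
\[
\mu_2\lambda^{2N+2}b_0=-\sum_\omega\Res_\omega bF_1^+F_1^-=-\sum_\omega\Res_\omega\Bigl(\frac{b\phi^2}4-\frac{y^2}b\Bigr).
\]
The last expression equals the sum of the residues of $b\phi^2/4-y^2/b$ away from the half-periods.
We have just seen that the contribution of $y^2/b$ is zero.
The only other poles of $b\phi^2/4$ are $\pm\beta$, each with residue $b'(\beta)/(4\wp'(\beta)^2)$.
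Since $s^2=-\wp'(\beta)^2t^2+O(t^3)$, we conclude that
\[
\mu_{\alpha(t)}=-\frac{b'(\beta)}{2\lambda^{2N+2}b_0}\,t^2+O(t^3),
\]
which completes the proof.
\qed

\begin{thebibliography}{99}

\bibitem{Ba} R.\,J. Baxter, \emph{Partition function of the eight-vertex lattice model}, Ann. Phys. \textbf{70} (1972), 193--228.

\bibitem{CYSW} J. Cao, W.-L. Yang, K. Shi, Y. Wang, \emph{Off-diagonal Bethe ansatz solutions of the anisotropic spin-$\frac12$ chains with arbitrary boundary fields}, Nucl. Phys. B \textbf{877} (2013), 152--175.

\bibitem{FGVV} P. Fendley, S. Gehrmann, E. Vernier, F. Verstraete, \emph{XYZ integrability the easy way}, arXiv:2511.04674.

\bibitem{GM} M.\,P. Grabowski, P. Mathieu, \emph{Structure of the conservation laws in quantum integrable spin chains with short range interactions}, Ann. Phys. \textbf{243} (1995), 299--371.

\bibitem{IK} T. Inami, H. Konno, \emph{Integrable XYZ spin chain with boundaries}, J. Phys. A \textbf{27} (1994), L913--L918.

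\bibitem{MN} L. Mezincescu, R.\,I. Nepomechie, \emph{Fusion procedure for open chains}, J. Phys. A \textbf{25} (1992), 2533--2543.

\bibitem{PEPS} V. Popkov, S. Essink, C. Presilla, G. Sch\"utz, \emph{Effective quantum Zeno dynamics in dissipative quantum systems}, Phys. Rev. A \textbf{98} (2018), 052110.

\bibitem{PPZ} V. Popkov, T. Prosen, L. Zadnik, \emph{Exact nonequilibrium steady state of open XXZ/XYZ spin-$\frac12$ chain with Dirichlet boundary conditions}, arXiv:1912.03282; companion paper arXiv:1905.09273.

\bibitem{PZPP1} V. Popkov, X. Zhang, C. Presilla, T. Prosen, \emph{Bethe-ansatz diagonalization of steady state of boundary driven integrable spin chains}, arXiv:2408.09302.

\bibitem{PZPP2} V. Popkov, X. Zhang, C. Presilla, T. Prosen, \emph{Dissipatively dressed quasiparticles in boundary driven integrable spin chains}, arXiv:2505.16776.

\bibitem{PZP} V. Popkov, X. Zhang, T. Prosen, \emph{Boundary driven XYZ chain: exact inhomogeneous triangular matrix product ansatz}, arXiv:2112.05616.

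\bibitem{Pr} T. Prosen, \emph{Exact nonequilibrium steady state of a strongly driven open XXZ chain}, Phys. Rev. Lett. \textbf{107} (2011), 137201.

\bibitem{RLC} D. Roberts, A. Lingenfelter, A.\,A. Clerk, \emph{Hidden time-reversal symmetry, quantum detailed balance and exact solutions of driven-dissipative quantum systems}, PRX Quantum \textbf{2} (2021), 020336.

\bibitem{Sk} E.\,K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem{V} B. Vlaar, \emph{Boundary transfer matrices and boundary quantum KZ equations}, arXiv:1408.3364.

\bibitem{YZ} W.-L. Yang, Y.-Z. Zhang, \emph{T--Q relation and exact solution for the XYZ chain with general non-diagonal boundary terms}, Nucl. Phys. B \textbf{744} (2006), 312--329.

\bibitem{ZV} P. Zanardi, L. Campos Venuti, \emph{Coherent quantum dynamics in steady-state manifolds of strongly dissipative systems}, Phys. Rev. Lett. \textbf{113} (2014), 240406.

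\bibitem{ZKP} X. Zhang, A. Kl\"umper, V. Popkov, \emph{Invariant subspaces and elliptic spin-helix states in the integrable open spin-$\frac12$ XYZ chain}, Phys. Rev. B \textbf{106} (2022), 075406.

\end{thebibliography}

\end{document}
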